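\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{\bf Independent p-values for conditional testing\\ and their optimal efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
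In model-X inference, conditional randomization tests give exact but dependent
p-values, while knockoffs give independent p-values that carry one bit each. We
show that p-values can be exact, continuous and independent at once, for every
distribution of the explanatory variables, and we determine what independence
costs. The attainable Pitman slopes form an explicit convex set. Every point of
this set is reached by a procedure whose null p-values are exactly uniform and
independent in finite samples, with no assumption on the outcome. For Gaussian
linear models, a simple procedure based on one knockoff copy is already optimal.
In other models with $p$ variables, it can need $(p+1)/2$ times as many
observations as the optimal one. We also obtain independent p-values, and hence
finite-sample control of the false discovery rate, for time series in which past
outcomes affect future variables through known dynamics.
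\end{abstract}

\section{Introduction}

\subsection{Motivation}

Much of multiple testing theory starts from one assumption: the null p-values are
uniform, independent of each other, and independent of the remaining p-values.
Under it, the procedure of \citet{bh} controls the false discovery rate (FDR), the
proportion of nulls can be estimated and used to gain power, and evidence can be
pooled over any set of hypotheses.

The assumption is hard to meet when selecting variables. Suppose we ask which of
$p$ explanatory variables carry information about an outcome beyond that contained
in the others. All $p$ tests use the same observations, and each treats as fixed
the variables that the others examine. The model-X framework of \citet{candes}
offers two tools for this problem. The conditional randomization test (CRT) gives
an exact p-value for each variable, but the joint law of these p-values is
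unknown. The knockoff filter gives independent signs, but one sign is never strong
evidence, and at FDR level $q$ the filter makes either no discoveries or at least
$1/q$.

Independence can be forced by assigning a separate part of the sample to each
hypothesis, which leaves each test with a fraction $1/p$ of the data. Can exact
independent p-values be obtained at a lower price, and what is the lowest price?
The dependence of CRT p-values is a recognized obstacle \citep{licandes,dcrt}, but
to our knowledge these questions have remained unanswered outside special models.

\subsection{Main Contributions and Outline}

Our main result is a complete description of the Pitman efficiencies that
independent p-values can have. Theorem~\ref{thm:bound} shows that the vector of
slopes of any such procedure lies in an explicit convex set $\cM$.
Theorem~\ref{thm:attain} shows that every point of $\cM$ is attained, whatever the
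distribution of the variables. It is easy to write down statistics that reach
$\cM$ and are independent in the limit. The difficulty is to make them exactly
independent in finite samples, for all outcome models at once. We do so by hiding
the data in a family of nearby data sets, with one parameter per variable, and
then applying a rejection step that succeeds with probability tending to one.

Before that, Theorem~\ref{thm:knock} gives a simpler construction, which turns any
knockoffs into independent p-values in any dimension. Section~\ref{sec:examples}
shows that it is optimal for Gaussian linear models and can be far from optimal
otherwise. Section~\ref{sec:time} extends it to time series with feedback. All
proofs are in Appendix~\ref{app:proofs}.

\subsection{Related Work}

Several methods work around the dependence between CRT p-values. One can pay the
logarithmic correction of \citet{by}, pass the p-values through a sequential
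filter \citep{licandes}, or calibrate a separate threshold for each hypothesis
\citep{fithianlei,luo}. These methods control the FDR of a particular rejection
rule and do not produce independent p-values. Multiple knockoffs \citep{gimenez}
refine the one-bit p-values, at the cost of generating several jointly
exchangeable copies. The power of a single model-X test is studied by
\citet{katsevich}.

Independent p-values are known in two special models. \citet{bates} obtain them in
genetic trio studies, by masking regions of the genome and using the Markov
structure of meiosis. In the Gaussian linear model with fixed design, adding noise
to the least squares estimates makes them independent \citep{lifithian,sarkar}.
Our optimal procedure starts from this whitening idea, and for Gaussian linear
models our bound reduces to the matrix inequality studied by \citet{lifithian}.
\citet{chang} combine model-X knockoffs with p-values in high-dimensional linear
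models, with asymptotic guarantees.

Theorem~\ref{thm:knock} relies on swapping each observation of each variable with
its knockoff at random, a device due to \citet{mekf} and \citet{gablenz}. The
latter call the result cloaked data. They prove that null entries remain
exchangeable given these data (their Lemma~A1), and they let each statistic see
only its own entries uncloaked. Both papers use the device to obtain signs for the
knockoff filter. Theorem~\ref{thm:knock} is a short further step, which uses all
$n$ swaps of a column as a randomization distribution. Paired tests across
observations and their knockoffs also appear in \citet{watson}, without a
guarantee of independence between variables.

\section{Methods}

\subsection{Review of Model-X Conditional Testing}

We observe $n$ independent copies $(X^i,Y^i)$ of a pair $(X,Y)$, where
$X=(X_1,\ldots,X_p)$ and all variables take values in standard Borel spaces. We
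write $\bX$ for the $n\times p$ data matrix, $\bX_j$ for its $j$-th column, and
$\bY$ for the outcomes. The law $P_X$ of $X$ is known. The law of $Y$ given $X$ is
arbitrary and unknown. The hypotheses are
\[
 \mathcal H_j:\quad Y\indep X_j\mid X_{-j},\qquad j\in[p]=\{1,\ldots,p\}.
\]

We say that a possibly randomized procedure returns \emph{independent p-values}
$P_1,\ldots,P_p$ if, for every law of $Y$ given $X$ and every $j$,
\begin{equation}\label{eq:def}
 \mathcal H_j\text{ is true}\quad\Longrightarrow\quad
 P_j\sim\mathrm{Unif}[0,1]\ \text{ and }\ P_j\indep(P_k)_{k\ne j}.
\end{equation}
Applying \eqref{eq:def} to the nulls one at a time shows that their p-values are
mutually independent and jointly independent of the others. In particular, the
Benjamini--Hochberg procedure controls the FDR at its nominal level.

\subsection{Independent P-Values from Knockoffs}

A knockoff $\tilde X$ is generated from $X$, independently of $Y$ given $X$, so
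that exchanging $X_j$ with $\tilde X_j$ preserves the law of $(X,\tilde X)$ for
each $j$. Knockoffs can be constructed for every $P_X$ \citep{candes}. We generate
them independently for each observation. For $\bV\in\{0,1\}^{n\times p}$, let
$[\bX,\tilde\bX]_{\bV}$ be the matrix in which $X^i_j$ and $\tilde X^i_j$ are
exchanged whenever $V_{ij}=1$.

\begin{algorithm}[Knockoff p-values]\label{alg:knock}\leavevmode
\begin{enumerate}
\item Draw $\bV$ uniformly, and set $M=([\bX,\tilde\bX]_{\bV},\bY)$.
\item Looking only at $M$, choose a statistic $t_j:\{0,1\}^n\to\R$ for each $j$.
\item With independent $\xi_j\sim\mathrm{Unif}[0,1]$, return
\[
 P_j=2^{-n}\Big(\#\{v:t_j(v)>t_j(\bV_j)\}+\xi_j\,\#\{v:t_j(v)=t_j(\bV_j)\}\Big).
\]
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:knock}
For all $n$ and $p$, Algorithm~\ref{alg:knock} returns independent p-values.
Moreover, \eqref{eq:def} holds conditionally on $M$.
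\end{theorem}

The pair $(M,\bV_j)$ determines $\bX_j$ and $\tilde\bX_j$. Thus $t_j(\bV_j)$ can
be any comparison of these two columns, based on any model fitted to $M$. A
convenient choice is
\begin{equation}\label{eq:linear}
 t_j(\bV_j)=\sum_{i=1}^n d_j^i,\qquad
 d_j^i=\tfrac12\big\{s_j(X_j^i,Y^i)-s_j(\tilde X_j^i,Y^i)\big\},
\end{equation}
for some function $s_j$. Then $P_j$ is the tail probability of a sum with random
signs. If the sum is positive, Hoeffding's inequality gives
$P_j\le\exp\{-(\sum_i d_j^i)^2/(2\sum_i(d_j^i)^2)\}$. A variable can therefore be
discovered even when it is the only important one.

\subsection{The Efficiency Region}\label{sec:region}

We compare procedures under local alternatives, with $p$ fixed. Let $F$ be a
baseline law of $(X,Y)$, and let $N$ be a set of $m$ indices whose hypotheses are
true under $F$. The other variables may have arbitrary effects. Let
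$(F_\theta)_{\theta\in\R^N}$ be a model with $F_0=F$, in which $X$ always has law
$P_X$. We assume that it is differentiable in quadratic mean at $0$, with score
$s=(s_j)_{j\in N}$, where $\E_F[s_j\mid X]=0$ and $s_j$ is a function of
$(X_j,X_{-N},Y)$. For example, if the $X_j$ are square integrable and
\[
 Y=g(X_{-N})+\sum_{j\in N}\theta_jX_j+\varepsilon,\qquad\varepsilon\sim\cN(0,1),
\]
with $\varepsilon$ independent of $X$, then $s_j=\varepsilon X_j$. This model
serves only to measure power. Property \eqref{eq:def} is still required for all
outcome laws.

Put $Z_j=\Phi^{-1}(1-P_j)$. A sequence of procedures, one for each $n$, has
\emph{slope} $\mu\in\R^N$ if
\begin{equation}\label{eq:slope}
 Z_j\ \xrightarrow{d}\ \cN(h\mu_j,1)\quad\text{under }F_{he_j/\sqrt n},
 \qquad\text{for all }j\in N,\ h\in\R,
\end{equation}
where $e_j$ is a coordinate vector. The sample size needed for a given power is
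inversely proportional to $\mu_j^2$. Define
\begin{equation}\label{eq:region}
 \cM=\Big\{\big(\E_F[\varphi_js_j]\big)_{j\in N}\ :\
 \varphi_j\in L^2(F),\ \ \E_F[\varphi_j\mid X_{-j},Y]=0,\ \
 \E_F[\varphi\varphi^\top]\preceq I\Big\}.
\end{equation}
The conditional centering in \eqref{eq:region} comes from validity, and the matrix
inequality comes from independence.

\begin{theorem}\label{thm:bound}
If a sequence of procedures returns independent p-values and has slope $\mu$, then
$\mu\in\cM$. This remains true if the null p-values are only required to be
pairwise independent and to satisfy $\Pr(P_j\le t)\le t$ for all $t\in[0,1]$.
\end{theorem}

To interpret $\cM$, let $s_j^*=s_j-\E_F[s_j\mid X_{-j},Y]$ and
$\sigma_j^2=\E_F[(s_j^*)^2]$. If $N=\{j\}$, then $\cM=[-\sigma_j,\sigma_j]$. Thus
$\sigma_j$ is the benchmark for testing $\mathcal H_j$ alone, and
$\mu_j^2/\sigma_j^2$ is the efficiency retained under independence.

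\begin{proposition}\label{prop:region}
The set $\cM$ is convex and compact. For every $w\in\R^N$,
\[
 \max_{\mu\in\cM}w^\top\mu
 =\min_{g}\ \tr\Big[\big(\E_F[bb^\top]\big)^{1/2}\Big],
 \qquad b_j=w_js_j-g_j(X_{-j},Y),
\]
where the minimum is over square integrable functions $g_j$. Suppose that all
$\sigma_j$ are positive, and let $R$ be the correlation matrix of
$(s_j^*)_{j\in N}$. Then $\sigma/\sqrt{\lambda_{\max}(R)}\in\cM$, and
$\sigma\in\cM$ if and only if $R=I$.
\end{proposition}

Together with Theorem~\ref{thm:attain} below, this shows that independence is free
exactly when the residual scores are uncorrelated. In general it costs at most a
factor $\lambda_{\max}(R)$ in sample size, compared with the factor $m$ paid by
sample splitting.

\subsection{Independent P-Values with Optimal Efficiency}\label{sec:optimal}

We now describe a procedure that attains $\cM$. Like the CRT, it only needs to
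sample from the conditional laws $P_X(dx_j\mid x_{-j})$.

Its first input is a vector of functions $\varphi=(\varphi_j)_{j\in N}$. We call
$\varphi$ \emph{admissible} if $|\varphi_j|\le c$ for some $c>0$, if $\varphi$
depends on $y$ only through a function with finitely many values, and if
\begin{equation}\label{eq:center}
 \int\varphi_j(x,y)\,P_X(dx_j\mid x_{-j})=0\qquad\text{for all }j\in N,\ x_{-j},\ y.
\end{equation}
The other inputs are a matrix $0\preceq G\prec I$, ideally
$G=\E_F[\varphi\varphi^\top]$, and a box $\cB=[-a,a]^N$ with $a>0$ and
\[
 r:=mca/\sqrt n\le1/2.
\]
We also take \emph{backup} p-values that satisfy \eqref{eq:def} and are
independent of the $n$ observations. They can be plain uniform draws, or they can
be computed by Algorithm~\ref{alg:knock} from a small held-out sample.

Suppressing the dependence on the outcomes, define for $u\in\cB$
\[
 T(\bx)=\frac1{\sqrt n}\sum_{i=1}^n\varphi(x^i,y^i),\qquad
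 L_u(\bx)=\prod_{i=1}^n\Big(1+\frac{u^\top\varphi(x^i,y^i)}{\sqrt n}\Big).
\]
With the ideal $G$, a draw $U\sim\cN(T(\bX),I-G)$ is approximately standard normal
under $F$. To make its null coordinates exactly independent, we embed the data in
a family of matrices $(\bx_u)_{u\in\cB}$ such that $\bX=\bx_U$ and $u_j$ affects
only column $j$.

Each row of this family is described by a \emph{template}
$\omega=(x^\circ,J,\xi,x^+,x^-)$. Its law $\Lambda_y$ is as follows. The variables
$x^\circ\sim P_X$, $J\sim\mathrm{Unif}(N)$ and $\xi\sim\mathrm{Unif}[0,1]$ are
independent. Given them, $x^+$ and $x^-$ are independent values for coordinate
$J$, with laws
\[
 \big\{1\pm\varphi_J(x_J,x^\circ_{-J},y)/c\big\}\,P_X(dx_J\mid x^\circ_{-J}).
\]
These are probability laws by \eqref{eq:center}. The row $x_u$ equals $x^\circ$,
except that its coordinate $J$ is replaced by $x^{\sign(u_J)}$ if
$\xi<mc|u_J|/\sqrt n$. Coordinate $j$ is replaced with probability
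$c|u_j|/\sqrt n$, and in that case the row has law
$\{1+\sign(u_j)\varphi_j/c\}P_X$. Summing over $j$ gives
\begin{equation}\label{eq:tilt}
 x_u\ \sim\ \Big(1+\frac{u^\top\varphi(x,y)}{\sqrt n}\Big)P_X(dx)
 \qquad\text{under }\Lambda_y.
\end{equation}

Let $\kappa(\cdot\mid\bx)$ be the density of $\cN(T(\bx),I-G)$, and let $\gamma$
be the density of $\cN(0,I)$. Given $n$ templates, set
\[
 \rho(u)=\frac{\kappa(u\mid\bx_u)}{\gamma(u)\,L_u(\bx_u)}.
\]
The method works because $\rho(u)$ is nearly constant in $u$.
Equation~\eqref{eq:lower} in Appendix~\ref{app:impl} gives an explicit number
$\rho_-$, depending only on the templates and the outcomes, such that
$\rho_-\le\rho(u)$ for all $u\in\cB$.

\begin{algorithm}[Efficient p-values]\label{alg:opt}\leavevmode
\begin{enumerate}
\item Draw $U\sim\cN(T(\bX),I-G)$. If $U\notin\cB$, return the backup p-values.
\item Independently for each $i$, draw a template $\omega^i$ from $\Lambda_{Y^i}$
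conditioned on $x_U=X^i$.
\item With probability $1-\rho_-/\rho(U)$, return the backup p-values.
\item Otherwise declare \emph{success}. For $j\in N$, return $P_j=1-\Phi_a(U_j)$,
where $\Phi_a$ is the distribution function of a standard normal variable
conditioned on $[-a,a]$. For $j\notin N$, return the backup p-value.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:attain}\leavevmode
\begin{enumerate}
\item[(a)] For every $n$ and all inputs as above, Algorithm~\ref{alg:opt} returns
independent p-values.
\item[(b)] For every $\mu\in\cM$, the inputs can be chosen for each $n$ so that,
for all $h\in\R^N$,
\[
 (Z_j)_{j\in N}\ \xrightarrow{d}\ \cN\big((h_j\mu_j)_{j\in N},\,I\big)
 \qquad\text{under }F_{h/\sqrt n}.
\]
\end{enumerate}
Consequently, $\mu$ is the slope of a sequence of procedures with independent
p-values if and only if $\mu\in\cM$.
\end{theorem}

Part (a) does not require $\varphi$ or $G$ to match the true distribution. A poor
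choice costs only power, so the inputs may also be estimated from a separate pilot
sample.

\section{Examples}\label{sec:examples}

We compare the two algorithms when $N=[p]$, so that $s_j$ is a function of
$(X_j,Y)$. For given knockoffs, define $\tau_j\ge0$ by
\[
 \tau_j^2=\tfrac14\,\E_F\big[\{s_j(X_j,Y)-s_j(\tilde X_j,Y)\}^2\big].
\]

\begin{proposition}\label{prop:knockslope}
With the statistics \eqref{eq:linear}, Algorithm~\ref{alg:knock} has slope $\tau$.
If it has slope $\mu$ with any other statistics, then $|\mu_j|\le\tau_j$ for
all $j$.
\end{proposition}

\subsection{Example: Gaussian Linear Models}

Let $X\sim\cN(0,\Sigma)$ with $\Sigma\succ0$. For a diagonal matrix
$0\preceq D\preceq\Sigma$, the Gaussian knockoffs of \citet{candes} can be written
as
\begin{equation}\label{eq:gauss}
 \tilde X=X-2W,\qquad W=D\Sigma^{-1}X+(D-D\Sigma^{-1}D)^{1/2}\zeta,
\end{equation}
where $\zeta$ is an independent standard normal vector. Indeed,
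$\mathrm{Var}(W)=\mathrm{Cov}(W,X)=D$. Hence $W$ has independent coordinates and
is independent of $X-W$, and a swap only changes the sign of one coordinate
of $W$.

\begin{proposition}\label{prop:gauss}
In the model $Y=\theta^\top X+\varepsilon$, with independent
$\varepsilon\sim\cN(0,1)$,
\[
 \cM=\{\mu:\diag(\mu_1^2,\ldots,\mu_p^2)\preceq\Sigma\}.
\]
Every nonnegative $\mu\in\cM$ is the slope of Algorithm~\ref{alg:knock} with the
statistics \eqref{eq:linear} and the knockoffs \eqref{eq:gauss}, for
$D=\diag(\mu_1^2,\ldots,\mu_p^2)$.
\end{proposition}

For instance, suppose that the variables have unit variance and common correlation
$\varrho\in[0,1)$. We may take $\mu_j^2=1-\varrho$ for all $j$, and the efficiency
$\mu_j^2/\sigma_j^2$ equals $\{1+(p-2)\varrho\}/\{1+(p-1)\varrho\}\ge1-1/p$.

\subsection{Example: A Model in Which Knockoffs Are Inefficient}

Knockoffs must allow all $p$ variables to be swapped within a single observation.
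Algorithm~\ref{alg:opt} changes at most one variable per observation, and this can
make a large difference.

Let $p\ge3$ be odd, and let $X_j=(A_j,B_j)\in\{-1,1\}^2$. The vector $A$ is
uniform subject to $\prod_jA_j=1$. The vector $B$ is independent of $A$ and
uniform subject to $\sum_jB_j\in\{-1,1\}$. The outcome is
$Y=\sum_j\theta_jA_jB_j+\varepsilon$, with independent $\varepsilon\sim\cN(0,1)$.

\begin{proposition}\label{prop:gap}
In this model $\sigma\in\cM$, and $\sigma_j^2=(p+1)/(2p)$ for all $j$. For every
choice of knockoffs, $\sum_j\tau_j^2\le1$.
\end{proposition}

Thus Algorithm~\ref{alg:opt} is fully efficient for all variables at once, while
Algorithm~\ref{alg:knock} has efficiency at most $2/(p+1)$ for some variable.

\section{Time Series with Feedback}\label{sec:time}

For serially dependent data, \citet{chi} prove asymptotic FDR control by combining
knockoffs with subsampling. Independent p-values give a finite-sample guarantee
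when the dynamics of the explanatory variables are known, as they are in an
adaptive experiment. This assumption and the hypotheses below differ from theirs.

Suppose that the data arrive in the order $X^1,Y^1,\ldots,X^n,Y^n$. The law
$g_t(dx^t\mid x^{<t},y^{<t})$ of $X^t$ given the past is known. The outcome $Y^t$
has an unknown conditional density $f_t(y^t\mid x^{\le t},y^{<t})$ with respect to
a $\sigma$-finite measure. We assume neither stationarity nor mixing. The
hypothesis $\mathcal H_j$ is now Granger non-causality: the densities $f_t$ can be
chosen not to involve series $j$.

For a fixed outcome path $\by$, consider the causally conditioned law
\citep{kramer}
\[
 Q_{\by}(d\bx)=\prod_{t=1}^n g_t(dx^t\mid x^{<t},y^{<t}).
\]
Resampling a design along the observed outcomes is the basis of the randomization
tests of \citet{ham} and \citet{nair}. Here we generate $\tilde\bX$ from
$(\bX,\bY)$ as a knockoff for $Q_{\bY}$, treating the $np$ entries of $\bX$ as
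separate variables. Unlike ordinary knockoffs, these depend on the outcomes.

\begin{theorem}\label{thm:time}
With these knockoffs, Algorithm~\ref{alg:knock} returns independent p-values, for
all densities $f_1,\ldots,f_n$.
\end{theorem}

The construction is explicit for the vector autoregression
\[
 X^t=\sum_{\ell=1}^{L}C_\ell X^{t-\ell}+b_t(Y^{<t})+e^t,\qquad e^t\sim\cN(0,\Omega),
\]
with fixed initial values, innovations independent of the past, $\Omega\succ0$,
and arbitrary known functions $b_t$. Here $Q_{\by}$ is Gaussian. The linear map
from the centered path to its innovations has norm at most $1+\sum_\ell\|C_\ell\|$.
The covariance of the path is therefore at least $dI$, where
$d=\lambda_{\min}(\Omega)/(1+\sum_\ell\|C_\ell\|)^2$, and we can apply
\eqref{eq:gauss} to the centered path with $D=dI$. The constant $d$ does not
depend on $n$ or on the feedback, and unit roots are allowed.

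\section{Discussion}

Exact independent p-values exist for every model-X problem, and the set $\cM$
describes their cost. They make it possible to use classical multiple testing
methods for variable selection without modification. By Theorem~\ref{thm:knock},
weights or an ordering of the hypotheses can also be learned from $M$ at no cost
in validity.

Our validity results hold in any dimension, but the optimality results concern
Pitman efficiency with $p$ fixed. They compare procedures that return independent
p-values. When $\lambda_{\max}(R)$ is large, a method that controls the FDR
directly from dependent p-values may be more powerful. It would be interesting to
know whether $\cM$ remains attainable for non-Gaussian variables when $p$ is
comparable to $n$.

\begin{thebibliography}{99}

\bibitem[Bates et~al.(2020)]{bates}
Bates, S., M.~Sesia, C.~Sabatti, and E.~Cand\`es (2020). Causal inference in
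genetic trio studies. \emph{Proc. Natl. Acad. Sci.} 117, 24117--24126.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Benjamini, Y. and Y.~Hochberg (1995). Controlling the false discovery rate: a
practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57,
289--300.

\bibitem[Benjamini and Yekutieli(2001)]{by}
Benjamini, Y. and D.~Yekutieli (2001). The control of the false discovery rate in
multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.

\bibitem[Cand\`es et~al.(2018)]{candes}
Cand\`es, E., Y.~Fan, L.~Janson, and J.~Lv (2018). Panning for gold: model-X
knockoffs for high dimensional controlled variable selection.
\emph{J. R. Stat. Soc. B} 80, 551--577. arXiv:1610.02351.

\bibitem[Chang et~al.(2025)]{chang}
Chang, J., C.~Li, C.~Y. Tang, and Z.~Zhu (2025). Controlling the false discovery
rate in high-dimensional linear models using model-X knockoffs and $p$-values.
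arXiv:2505.16124.

\bibitem[Chi et~al.(2021)]{chi}
Chi, C.-M., Y.~Fan, C.-K. Ing, and J.~Lv (2021). High-dimensional knockoffs
inference for time series data. arXiv:2112.09851.

\bibitem[Fithian and Lei(2022)]{fithianlei}
Fithian, W. and L.~Lei (2022). Conditional calibration for false discovery rate
control under dependence. \emph{Ann. Statist.} 50, 3091--3118.

\bibitem[Gablenz et~al.(2024)]{gablenz}
Gablenz, P., M.~Sesia, T.~Sun, and C.~Sabatti (2024). Searching for local
associations while controlling the false discovery rate. arXiv:2412.02182.

\bibitem[Gimenez and Zou(2019)]{gimenez}
Gimenez, J.~R. and J.~Zou (2019). Improving the stability of the knockoff
procedure: multiple simultaneous knockoffs and entropy maximization.
\emph{Proc. AISTATS}.

\bibitem[Ham and Qiu(2023)]{ham}
Ham, D.~W. and J.~Qiu (2023). Hypothesis testing in adaptively sampled data: ART
to maximize power beyond iid sampling. \emph{TEST} 32.

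\bibitem[Katsevich and Ramdas(2022)]{katsevich}
Katsevich, E. and A.~Ramdas (2022). On the power of conditional independence
testing under model-X. \emph{Electron. J. Stat.} 16. arXiv:2005.05506.

\bibitem[Kramer(1998)]{kramer}
Kramer, G. (1998). \emph{Directed Information for Channels with Feedback}. Ph.D.
thesis, ETH Z\"urich.

\bibitem[Li and Cand\`es(2021)]{licandes}
Li, S. and E.~Cand\`es (2021). Deploying the conditional randomization test in
high multiplicity problems. arXiv:2110.02422.

\bibitem[Li et~al.(2022)]{mekf}
Li, S., M.~Sesia, Y.~Romano, E.~Cand\`es, and C.~Sabatti (2022). Searching for
robust associations with a multi-environment knockoff filter. \emph{Biometrika}
109, 611--629.

\bibitem[Li and Fithian(2021)]{lifithian}
Li, X. and W.~Fithian (2021). Whiteout: when do fixed-X knockoffs fail?
arXiv:2107.06388.

\bibitem[Liu et~al.(2022)]{dcrt}
Liu, M., E.~Katsevich, L.~Janson, and A.~Ramdas (2022). Fast and powerful
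conditional randomization testing via distillation. \emph{Biometrika} 109,
277--293.

\bibitem[Luo et~al.(2022)]{luo}
Luo, Y., W.~Fithian, and L.~Lei (2022). Improving knockoffs with conditional
calibration. arXiv:2208.09542.

\bibitem[Nair and Janson(2023)]{nair}
Nair, Y. and L.~Janson (2023). Randomization tests for adaptively collected data.
arXiv:2301.05365.

\bibitem[Sarkar and Tang(2022)]{sarkar}
Sarkar, S.~K. and C.~Y. Tang (2022). Adjusting the Benjamini--Hochberg method for
controlling the false discovery rate in knockoff-assisted variable selection.
\emph{Biometrika} 109, 1149--1155.

\bibitem[van~der Vaart(1998)]{vdv}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University
Press.

\bibitem[Watson and Wright(2021)]{watson}
Watson, D.~S. and M.~N. Wright (2021). Testing conditional independence in
supervised learning algorithms. \emph{Mach. Learn.} 110, 2107--2129.

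\end{thebibliography}

\appendix
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\thefact}{A\arabic{fact}}
\setcounter{equation}{0}

\section{Review of Technical Background}

We use two known results. The first is Lemma~3.2 in the arXiv version of
\citet{candes}.

\begin{fact}\label{fact:swap}
If $\tilde X$ is a knockoff and $\mathcal H_j$ is true, then exchanging $X_j$ with
$\tilde X_j$ preserves the law of $(X,\tilde X,Y)$.
\end{fact}

The second combines local asymptotic normality with Le Cam's third lemma
\citep[Theorems~7.2 and~6.6]{vdv}. For a function $b$, write
$S_n(b)=n^{-1/2}\sum_i b(X^i,Y^i)$.

\begin{fact}\label{fact:lecam}
Let $(F_\theta)$ be differentiable in quadratic mean at $0$, with score $s$ and
information $\mathcal I=\E_{F_0}[ss^\top]$. Let $W_n$ be possibly randomized
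statistics such that $(W_n,S_n(s))\xrightarrow{d}(W,S)$ under $F_0$. Then, for all
$h$ and all bounded continuous $g$,
\[
 \E_{F_{h/\sqrt n}}[g(W_n)]\ \to\
 \E\big[g(W)\exp(h^\top S-h^\top\mathcal Ih/2)\big].
\]
If $(W,S)$ is a centered Gaussian vector, the limit law of $W_n$ under
$F_{h/\sqrt n}$ is $\cN(\mathrm{Cov}(W,S)h,\mathrm{Var}(W))$.
\end{fact}

\section{Method Implementation}\label{app:impl}

\subsection{Sampling the Templates}

Given $u$ and $y$, the conditional law of a template given $x_u=x$ is a mixture of
$m+1$ components. Their weights are proportional to the following quantities,
whose sum is $1+u^\top\varphi(x,y)/\sqrt n\ge1/2$.
\begin{itemize}
\item With weight $1-\sum_jc|u_j|/\sqrt n$, no replacement occurred. Set
$x^\circ=x$, draw $(J,\xi)$ conditioned on $\xi\ge mc|u_J|/\sqrt n$, and draw
$x^\pm$ as in the definition of $\Lambda_y$.
\item For each $j\in N$, with weight $\{c|u_j|+u_j\varphi_j(x,y)\}/\sqrt n$,
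coordinate $j$ was replaced. Set $J=j$, $x^\circ_{-j}=x_{-j}$ and
$x^{\sign(u_j)}=x_j$. Draw $\xi$ uniformly below $mc|u_j|/\sqrt n$, draw
$x_j^\circ$ from $P_X(\cdot\mid x_{-j})$, and draw $x^{-\sign(u_j)}$ as in the
definition of $\Lambda_y$.
\end{itemize}
The values $x^\pm$ can be drawn by rejection sampling from
$P_X(\cdot\mid x^\circ_{-J})$, with two trials on average.

\subsection{Computing the Lower Bound}

Let $\Gamma=(I-G)^{-1}$. From the templates and the outcomes, compute
\[
 t=T(\bx_0),\qquad
 \hat G_u=\frac1n\sum_{i=1}^n(\varphi\varphi^\top)(x_u^i,y^i),\qquad
 \nu=\#\{i:\xi^i<r\},
\]
\[
 \Delta_j(v)=T(\bx_{ve_j})-t-vGe_j,\qquad
 \eta=\sum_{j\in N}\ \sup_{|v|\le a}|\Delta_j(v)|.
\]
Here $|\cdot|$ is the Euclidean norm. For matrices, $\|\cdot\|$ is the operator
norm. The map $v\mapsto T(\bx_{ve_j})$ is a step function with at most $2n$ jumps,
so each supremum is found by examining the ends of the steps. Define
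$w(t)=(\det\Gamma)^{1/2}\exp(-t^\top\Gamma t/2)$ and
\begin{equation}\label{eq:lower}
 \rho_-=w(t)\,e^{-\mathrm{Err}},\qquad
 \mathrm{Err}=\eta|\Gamma t|+\frac{\|\Gamma\|\eta^2}{2}
 +\frac{ma^2}{2}\Big(\|\hat G_0-G\|+\frac{mc^2\nu}{n}\Big)+nr^3.
\end{equation}
Algorithm~\ref{alg:opt} thus uses an expected number of conditional draws and
arithmetic operations that is polynomial in $n$ and $m$.

\begin{lemma}\label{lem:lower}
For all templates and all $u\in\cB$, we have $\rho_-\le\rho(u)$.
\end{lemma}

\begin{proof}
Each row is affected by only one coordinate of $u$. Hence
$T(\bx_u)=t+Gu+\Delta$, where $\Delta=\sum_j\Delta_j(u_j)$ satisfies
$|\Delta|\le\eta$. Since $u-T(\bx_u)=(I-G)u-(t+\Delta)$, expanding the Gaussian
exponent gives
\[
 \log\frac{\kappa(u\mid\bx_u)}{\gamma(u)}
 =\log w(t+\Delta)+u^\top(t+\Delta)+\tfrac12u^\top Gu.
\]
We have $|u^\top\varphi|/\sqrt n\le r\le1/2$, and
$|\log(1+z)-z+z^2/2|\le|z|^3$ for $|z|\le1/2$. Therefore
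\[
 \log L_u(\bx_u)\le u^\top(t+\Delta)+u^\top Gu-\tfrac12u^\top\hat G_uu+nr^3.
\]
Subtracting,
\[
 \log\rho(u)\ge\log w(t+\Delta)+\tfrac12u^\top(\hat G_u-G)u-nr^3.
\]
Now $\log w(t+\Delta)\ge\log w(t)-\eta|\Gamma t|-\|\Gamma\|\eta^2/2$ and
$|u|^2\le ma^2$. The matrices $\bx_u$ and $\bx_0$ differ in at most $\nu$ rows,
and $0\preceq\varphi\varphi^\top\preceq mc^2I$. So
$\|\hat G_u-\hat G_0\|\le mc^2\nu/n$, and the claim follows.
\end{proof}

\section{Mathematical Proofs}\label{app:proofs}

\subsection{Validity of the Knockoff P-Values}

\begin{proof}[Proof of Theorem~\ref{thm:knock}]
Suppose that $\mathcal H_j$ is true. Let $\mathbf E\in\{0,1\}^{n\times p}$ vanish
outside column $j$. Fact~\ref{fact:swap} and the independence of the rows give
\begin{equation}\label{eq:swap}
 \big([\bX,\tilde\bX]_{\mathbf E},\bY\big)\overset d=\big([\bX,\tilde\bX],\bY\big).
\end{equation}
Since $\bV$ is uniform and independent of the data,
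\[
 \big([\bX,\tilde\bX]_{\mathbf E},\bY,\bV\oplus\mathbf E\big)
 \overset d=\big([\bX,\tilde\bX],\bY,\bV\big),
\]
where $\oplus$ is addition modulo two. On each side, apply the swaps in the third
component to the first. This yields $(M,\bV\oplus\mathbf E)\overset d=(M,\bV)$.
Averaging over $\mathbf E$ shows that $\bV_j$ is uniform and independent of
$(M,\bV_{-j})$.

Now condition on $M$, $\bV_{-j}$ and $(\xi_k)_{k\ne j}$. This fixes $t_j$ and
every $P_k$ with $k\ne j$. The variable $P_j$ is the randomized probability
integral transform of $t_j(\bV_j)$, so it is conditionally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $\tilde Q_{\by}$ be the joint law of $\bx\sim Q_{\by}$ and its knockoff. Let
$\lambda$ be the dominating measure for the outcome path. By the chain rule and
Fubini's theorem, the law of $(\bX,\tilde\bX,\bY)$ is
\[
 \prod_{t=1}^nf_t(y^t\mid x^{\le t},y^{<t})\ \tilde Q_{\by}(d\bx,d\tilde\bx)\,\lambda(d\by).
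\]
Swapping entries of column $j$ preserves $\tilde Q_{\by}$ by construction. Under
$\mathcal H_j$, it also leaves the product unchanged. Hence \eqref{eq:swap} holds,
and the rest of the previous proof applies.
\end{proof}

\subsection{The Efficiency Bound}

In this subsection, inner products and norms of functions are those of $L^2(F)$.
Let $\mathcal V_j=\{\varphi\in L^2(F):\E_F[\varphi\mid X_{-j},Y]=0\}$. Its
orthogonal complement consists of the square integrable functions of $(X_{-j},Y)$.

\begin{proof}[Proof of Proposition~\ref{prop:region}]
Identify $\varphi=(\varphi_j)_{j\in N}$ with the operator
$v\mapsto\sum_jv_j\varphi_j$ from $\R^N$ to $L^2(F)$. The inequality
$\E_F[\varphi\varphi^\top]\preceq I$ says that its operator norm is at most one.
The feasible set in \eqref{eq:region} is therefore convex, closed and bounded,
hence weakly compact. Its image $\cM$ is convex and compact.

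Under the pairing $\sum_j\langle\varphi_j,b_j\rangle$, the dual of the operator
norm is the trace norm $\tr[(\E_F[bb^\top])^{1/2}]$. The maximum in the statement
is the norm of the functional $(w_js_j)_{j\in N}$ restricted to
$\prod_j\mathcal V_j$. By the Hahn--Banach theorem, this is the smallest norm of
an extension. The extensions are the vectors $(w_js_j-g_j)_{j\in N}$ with
$g_j\in\mathcal V_j^\perp$, which proves the formula.

For $\varphi_j\in\mathcal V_j$ we have
$\langle\varphi_j,s_j\rangle=\langle\varphi_j,s_j^*\rangle$. The choice
$\varphi_j=s_j^*/(\sigma_j\sqrt{\lambda_{\max}(R)})$ is feasible and gives
$\sigma/\sqrt{\lambda_{\max}(R)}\in\cM$. In particular, $\sigma\in\cM$ if $R=I$.
Conversely, if $\sigma\in\cM$, equality in the Cauchy--Schwarz inequality forces
$\varphi_j=s_j^*/\sigma_j$. Then $I-R$ is positive semidefinite with zero
diagonal, so $R=I$.
\end{proof}

For $K>0$, let $z_K(z)=\max\{-K,\min(z,K)\}$ and $c_K=\Pr(|\cN(0,1)|\le K)$.

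\begin{lemma}\label{lem:slope}
If \eqref{eq:slope} holds, then $\E_F[z_K(Z_j)S_n(s_j)]\to c_K\mu_j$ for all
$j\in N$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which
$(z_K(Z_j),S_n(s_j))\xrightarrow{d}(W,S)$ under $F$. Fact~\ref{fact:lecam} and
\eqref{eq:slope} give
\[
 \E\big[W\exp(hS-h^2\|s_j\|^2/2)\big]=\E\big[z_K(\cN(h\mu_j,1))\big]
 \qquad\text{for all }h.
\]
Since $W$ is bounded and $S$ is Gaussian, we may differentiate at $h=0$, obtaining
$\E[WS]=c_K\mu_j$. The products $z_K(Z_j)S_n(s_j)$ are bounded in $L^2$, so their
expectations converge to $\E[WS]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We use only the weaker requirements in the statement. Fix $K$. For $j\in N$, put
$W_{n,j}=z_K(Z_j)-\E_F[z_K(Z_j)]$ and
\[
 \psi_{n,j}(x,y)=\frac1{\sqrt n}\sum_{i=1}^n\E_F\big[W_{n,j}\mid(X^i,Y^i)=(x,y)\big].
\]
This function has mean zero, and for every centered $b\in L^2(F)$,
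\begin{equation}\label{eq:hajek}
 \langle\psi_{n,j},b\rangle=\E_F[W_{n,j}S_n(b)]=\E_F[z_K(Z_j)S_n(b)].
\end{equation}

\emph{Independence gives the matrix inequality.} Under $F$, the $W_{n,j}$ are
pairwise independent. By \eqref{eq:slope} with $h=0$, their variances are below
one for large $n$. For $v\in\R^N$, apply \eqref{eq:hajek} with
$b=\sum_jv_j\psi_{n,j}$ to get
\[
 \|b\|^2=\E_F\Big[\sum_jv_jW_{n,j}\,S_n(b)\Big]\le|v|\,\|b\|.
\]
Thus $\E_F[\psi_n\psi_n^\top]\preceq I$. Pass to a subsequence along which each
$\psi_{n,j}$ converges weakly to some $\psi_j$, and set
$\varphi_j=\psi_j-\E_F[\psi_j\mid X]$. Weak limits and orthogonal projections do
not increase norms, so $\E_F[\varphi\varphi^\top]\preceq I$.

\emph{Validity gives the centering.} Let $g$ be a bounded function of
$(X_{-j},Y)$, and put $b=g-\E_F[g\mid X]$. Since $\mathcal H_j$ holds under $F$,
we have $\E_F[g\mid X]=\E_F[g\mid X_{-j}]$. Hence $b$ is also a bounded function of
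$(X_{-j},Y)$. For small $|\theta|$, the law $(1+\theta b)F$ has $X$-marginal $P_X$
and satisfies $\mathcal H_j$. This family is differentiable in quadratic mean,
with score $b$. Under each of its members, $Z_j$ is stochastically at most
standard normal, so $z_K(Z_j)$ has nonpositive mean.

Take a further subsequence along which $(z_K(Z_j),S_n(b))\xrightarrow{d}(W,S)$
under $F$. By Fact~\ref{fact:lecam},
\[
 \E\big[W\exp(hS-h^2\|b\|^2/2)\big]\le0\qquad\text{for all }h\in\R.
\]
Equality holds at $h=0$, by \eqref{eq:slope}. The derivative at $h=0$ must
therefore vanish, so $\E[WS]=0$. By \eqref{eq:hajek} and uniform integrability,
$\langle\psi_j,b\rangle=0$. Finally,
$\langle\varphi_j,g\rangle=\langle\psi_j,b\rangle$. Since $g$ was arbitrary,
$\varphi_j\in\mathcal V_j$.

\emph{Conclusion.} Since $\E_F[s_j\mid X]=0$, Lemma~\ref{lem:slope} and
\eqref{eq:hajek} give
$\langle\varphi_j,s_j\rangle=\langle\psi_j,s_j\rangle=c_K\mu_j$. Thus
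$c_K\mu\in\cM$. Let $K\to\infty$ and use that $\cM$ is closed.
\end{proof}

\subsection{Attaining the Bound}

\begin{proof}[Proof of Theorem~\ref{thm:attain}(a)]
Apart from the independent backup p-values, the algorithm uses $Y$ only through a
function with finitely many values. If $\mathcal H_j$ holds for $Y$, it holds for
that function. We may therefore assume that $Y$ takes finitely many values. Let
$f(y\mid x)$ be any version of its conditional probabilities, and put
$f(\by\mid\bx)=\prod_if(y^i\mid x^i)$.

Write $\boldsymbol\omega$ for the $n$ templates, $\Lambda_{\by}$ for the product
of the laws $\Lambda_{y^i}$, and $R_u(d\boldsymbol\omega\mid\bx,\by)$ for the
conditional law used in Step~2. By \eqref{eq:tilt}, for every $u\in\cB$ and every
$\by$,
\[
 L_u(\bx)\,P_X^{\otimes n}(d\bx)\,R_u(d\boldsymbol\omega\mid\bx,\by)
 =\Lambda_{\by}(d\boldsymbol\omega)\,\delta_{\bx_u}(d\bx).
\]
Since $L_u>0$, the law of $(\bY,\boldsymbol\omega,U)$, restricted to the event of
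success, is
\begin{multline}\label{eq:joint}
 f(\by\mid\bx_u)\,\frac{\kappa(u\mid\bx_u)}{L_u(\bx_u)}\,\frac{\rho_-}{\rho(u)}\,
 \mathbf 1_{\cB}(u)\,\Lambda_{\by}(d\boldsymbol\omega)\,du\\
 =f(\by\mid\bx_u)\,\rho_-(\boldsymbol\omega,\by)\,\gamma(u)\,\mathbf 1_{\cB}(u)\,
 \Lambda_{\by}(d\boldsymbol\omega)\,du.
\end{multline}
Here Lemma~\ref{lem:lower} ensures that $\rho_-/\rho(u)$ is a probability.

Suppose that $j\in N$ and $\mathcal H_j$ is true. Choose a version of $f$ that
does not involve $x_j$. The parameter $u_j$ affects only column $j$ of $\bx_u$, so
$f(\by\mid\bx_u)$ does not depend on $u_j$. The right side of \eqref{eq:joint}
then involves $u_j$ only through the product density
$\gamma(u)\mathbf 1_{\cB}(u)$. Given success, $U_j$ therefore has distribution
function $\Phi_a$ and is independent of $U_{-j}$ and of the backup p-values. So
\eqref{eq:def} holds for $j$ conditionally on success.

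The backup p-values satisfy \eqref{eq:def} and are independent of everything else
in the algorithm. This gives \eqref{eq:def} for true hypotheses outside $N$
conditionally on success, and for all true hypotheses conditionally on failure. In
each case the conditional law of $P_j$ given the other p-values is uniform, so
\eqref{eq:def} holds unconditionally.
\end{proof}

\begin{lemma}\label{lem:success}
Fix $a>0$ and an admissible $\varphi$ with $G=\E_F[\varphi\varphi^\top]\prec I$.
Then
\[
 \liminf_{n\to\infty}\ \Pr{}_F(\text{success})\ge\int_{\cB}\gamma(u)\,du.
\]
\end{lemma}

\begin{proof}
Again assume that $Y$ takes finitely many values, and let $f$ correspond to $F$.
Fix $u$ and $y$. Under $\Lambda_y$, the rows $x^\circ$ and $x_u$ both have laws
absolutely continuous with respect to $P_X$. They differ in at most one
coordinate, whose hypothesis is true under $F$. Hence
$f(y\mid x_u)=f(y\mid x^\circ)$ almost surely. Integrating \eqref{eq:joint} gives
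\begin{equation}\label{eq:success}
 \Pr{}_F(\text{success})=\E^\circ[\rho_-]\int_{\cB}\gamma(u)\,du,
\end{equation}
where $\E^\circ$ refers to independent pairs $(\omega^i,y^i)$ with law
$f(y\mid x^\circ)\Lambda_y(d\omega)$. We work under this law from now on. It gives
$(x^\circ,y)$ the law $F$. By \eqref{eq:tilt}, it gives $(x_u,y)$ the law
$(1+u^\top\varphi/\sqrt n)F$.

By \eqref{eq:center} and the truth of $\mathcal H_j$ for $j\in N$, we have
$\E_F[\varphi]=0$. Therefore $t\xrightarrow{d}\cN(0,G)$ and
$\E^\circ[T(\bx_u)]=Gu$. In particular, each $\Delta_j(v)$ has mean zero.

We claim that $\eta\to0$ in probability. Fix $j,k\in N$ and a sign $\pm$. If
$J^i=j$, let $b^i$ be the change in $\varphi_k$ when coordinate $j$ of
$x^{\circ i}$ is replaced by $x^{\pm i}$. Otherwise let $b^i=0$. For $v\in[0,a]$,
\[
 T_k(\bx_{\pm ve_j})-t_k
 =\frac1{\sqrt n}\sum_{i=1}^n b^i\,\mathbf 1\{\xi^i<mcv/\sqrt n\}.
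\]
Split $b^i$ into its positive and negative parts. This writes the right side as a
difference of two nondecreasing processes in $v$. Since $\xi^i$ is independent of
$b^i$, each process has a mean that is linear in $v$ and does not depend on $n$.
Each has variance at most $4c^2r\to0$. Monotone processes that converge pointwise
in probability to a continuous function on a compact interval converge uniformly
in probability. This proves the claim.

We also have $\hat G_0\to G$ in probability, $\E^\circ[\nu/n]=r\to0$, and
$nr^3\to0$. So $\mathrm{Err}\to0$ in probability, and
$\rho_-\xrightarrow{d}w(T_\infty)$ with $T_\infty\sim\cN(0,G)$. Since
$I+\Gamma G=\Gamma$, a Gaussian integral gives
\[
 \E[w(T_\infty)]=(\det\Gamma)^{1/2}\det(I+\Gamma G)^{-1/2}=1.
\]
By Fatou's lemma, $\liminf_n\E^\circ[\rho_-]\ge1$. Now apply \eqref{eq:success}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}(b)]
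Let $\varphi$ represent $\mu$ in \eqref{eq:region}, and put
$G=\E_F[\varphi\varphi^\top]$. Approximate each $\varphi_j$ in $L^2(F)$ by a finite
linear combination $g$ of indicators of measurable rectangles in $(x,y)$. Then
replace $g$ by $g-\int g\,P_X(dx_j\mid x_{-j})$. Because $\mathcal H_j$ holds under
$F$, this operation is the orthogonal projection onto $\mathcal V_j$, so it does
not worsen the approximation. After multiplying by constants tending to one, we
obtain admissible vectors $\varphi^{(\ell)}\to\varphi$ in $L^2(F)$ whose second
moment matrices satisfy $G^{(\ell)}\prec I$ and $G^{(\ell)}\to G$.

Run the algorithm with $\varphi^{(\ell)}$, $G^{(\ell)}$ and $a=\ell$. By
Lemma~\ref{lem:success}, we can let $\ell=\ell(n)\to\infty$ so slowly that
$r\le1/2$ for large $n$ and $\Pr_F(\text{success})\to1$. For the finitely many
remaining $n$, use any valid inputs. Let $\zeta$ be the independent standard
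normal vector used in Step~1. Under $F$,
\[
 U=S_n(\varphi^{(\ell)})+(I-G^{(\ell)})^{1/2}\zeta
  =S_n(\varphi)+(I-G)^{1/2}\zeta+o_P(1).
\]
Since $U$ is tight and $a\to\infty$, we have
$\Phi^{-1}(\Phi_a(U_j))=U_j+o_P(1)$. Hence $(Z_j)_{j\in N}=U+o_P(1)$.

By the central limit theorem, $(Z_j)_{j\in N}$ and $S_n(s)$ converge jointly to a
centered Gaussian vector. The first block has covariance $G+(I-G)=I$, and the
cross-covariance is $\E_F[\varphi s^\top]$. For distinct $j,k\in N$, the score
$s_k$ is a function of $(X_{-j},Y)$, so it is orthogonal to $\varphi_j$. Thus
$\E_F[\varphi s^\top]=\diag(\mu)$, and Fact~\ref{fact:lecam} gives the stated
limit. The last sentence of the theorem follows from (a), (b) and
Theorem~\ref{thm:bound}.
\end{proof}

\subsection{The Examples}

\begin{proof}[Proof of Proposition~\ref{prop:knockslope}]
If $\tau_j=0$, the statistic \eqref{eq:linear} vanishes under $F$ and $P_j=\xi_j$,
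which gives slope zero by Fact~\ref{fact:lecam}. Suppose that $\tau_j>0$. Given
$M$, the reference distribution of the statistic is that of
$\sum_i\epsilon_i|d_j^i|$, with independent uniform signs $\epsilon_i$. Under $F$,
we have $n^{-1}\sum_i(d_j^i)^2\to\tau_j^2$ and $n^{-1/2}\max_i|d_j^i|\to0$ in
probability. By the Lindeberg and P\'olya theorems, the normalized reference
distribution function converges uniformly to $\Phi$, in probability. Hence
\[
 Z_j=\frac1{\tau_j\sqrt n}\sum_id_j^i+o_P(1).
\]
Write $s_j(X_j^i,Y^i)=d_j^i+\bar s_j^i$, where $\bar s_j^i$ is symmetric in
$X_j^i$ and $\tilde X_j^i$. By Fact~\ref{fact:swap}, $d_j^i$ has mean zero and is
orthogonal to $\bar s_j^i$. So its covariance with the score is $\tau_j^2$, and
Fact~\ref{fact:lecam} gives slope $\tau_j$.

For general statistics, $\sum_i\bar s_j^i$ is a function of $M$. By
Theorem~\ref{thm:knock}, $Z_j$ is standard normal and independent of $M$ under
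$F$. Therefore
\[
 \big|\E_F[z_K(Z_j)S_n(s_j)]\big|
 =\Big|\E_F\Big[z_K(Z_j)\,n^{-1/2}\sum_id_j^i\Big]\Big|\le\tau_j.
\]
Lemma~\ref{lem:slope} gives $c_K|\mu_j|\le\tau_j$, and we let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Here $s_j=\varepsilon X_j$. Let $\varphi$ represent $\mu\in\cM$, and take
$v\in\R^p$. Then $\langle\varphi_j,\varepsilon v^\top X\rangle=v_j\mu_j$. The map
$b\mapsto(\langle\varphi_j,b\rangle)_j$ has norm at most one, because its adjoint
does. So $\sum_jv_j^2\mu_j^2\le v^\top\Sigma v$, which is the stated inequality.

Conversely, suppose that $\diag(\mu)^2\preceq\Sigma$, and put
$\varphi_j=\mu_j\varepsilon(\Sigma^{-1}X)_j$. The variable $(\Sigma^{-1}X)_j$ is
centered and independent of $X_{-j}$, so $\varphi_j\in\mathcal V_j$. Also
$\langle\varphi_j,s_j\rangle=\mu_j$ and
$\E_F[\varphi\varphi^\top]=\diag(\mu)\Sigma^{-1}\diag(\mu)\preceq I$. Hence
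$\mu\in\cM$.

For the knockoffs \eqref{eq:gauss}, we have
$\tau_j^2=\E[\varepsilon^2W_j^2]=\mu_j^2$. Now apply
Proposition~\ref{prop:knockslope}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Here $s_j=\varepsilon A_jB_j$. The sign $A_j$ is determined by $X_{-j}$. Given
$X_{-j}$, the sign $B_j$ is uniform on the event
$E_j=\{\sum_{k\ne j}B_k=0\}$ and is determined otherwise. Hence
$s_j^*=\varepsilon A_jB_j\mathbf 1_{E_j}$. The event $E_j$ says that $B_j$ has the
majority sign, so $\sigma_j^2=\Pr(E_j)=(p+1)/(2p)$. Since $p\ge3$, we have
$\E[A_jA_k]=0$ for $j\ne k$. Thus $R=I$, and $\sigma\in\cM$ by
Proposition~\ref{prop:region}.

Now take any knockoff. Almost surely, replacing any subset of the coordinates of
$X$ by their knockoffs gives a vector in the support of $P_X$. Replacing one
coordinate shows that $\tilde A_j=A_j$ for all $j$. If $\tilde B$ differed from $B$
in two coordinates, the four ways of replacing them would give three distinct
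values of $\sum_jB_j$, whereas the support allows only two. So $\tilde B$ and $B$
differ in at most one coordinate. Since $\tau_j^2=\Pr(\tilde B_j\ne B_j)$, we
conclude that $\sum_j\tau_j^2\le1$.
\end{proof}

\end{document}
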